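\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Si}{\Sigma}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cSW}{\mathcal{SW}}
\newcommand{\rim}{\mathcal{R}\text{\it im}}
\newcommand{\spinc}{\text{Spin}^{\CC}}
\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Connected sums along surfaces without admissibility]
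{Basic classes of connected sums along surfaces without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: $4$-manifolds, Seiberg-Witten invariants, rim tori,
symplectic sums. \\ Mathematics Subject Classification. Primary: 57K41.
Secondary: 57R58, 57K43.}

\begin{document}

\begin{abstract}
Mu\~noz and Wang proved a vanishing theorem for the Seiberg-Witten
invariants with $0<|c_1\cdot\Si|<2g-2$ of a connected sum along a surface
$\Si$ of genus $g\geq 2$. It requires either a summation over the rim tori
or an admissible gluing. We determine what happens without them. For three
or more summands, every invariant with $|c_1\cdot\Si|<2g-2$ vanishes,
whatever the gluing. For two summands, the zeroth and first moments over the
rim tori vanish, and no other weighted sum does in general. The individual
invariants can be non-zero even for a symplectic sum of two blown-up $K3$
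surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This paper is concerned with the basic classes of a $4$-manifold obtained by
summing other $4$-manifolds along a surface $\Si$ of genus $g\geq 2$. Any
such class $\frs$ obeys the adjunction inequality
$|c_1(\frs)\cdot\Si|\leq 2g-2$, and those which attain equality are the
subject of the product formula of Morgan, Szab\'o and Taubes~\cite{MST}. We
call $\frs$ {\em intermediate\/} if $|c_1(\frs)\cdot\Si|<2g-2$, and we ask
whether intermediate basic classes exist.

We keep the notation of~\cite{MW}. For a closed, connected, oriented
$4$-manifold $X$, the invariant $SW_{X,\frs}$ is a linear functional on
$\AA(X)=\QQ[x]\otimes\Lambda^*H_1(X;\QQ)$, where the point class $x$ has
degree $2$, and $\frs$ is basic if $SW_{X,\frs}\neq 0$. A manifold with
$b^+>1$ has {\em simple type\/} if all these functionals kill the ideal
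generated by $x$. It has {\em $H_1$-simple type\/} if they kill the ideal
generated by $H_1(X)$, and {\em strong simple type\/} if both conditions
hold.

\begin{defn}
\label{def:sum}
Let $\bar X_1,\ldots,\bar X_k$, $k\geq 2$, be closed $4$-manifolds, each
with an embedded copy of $\Si$ of square zero whose homology class is not
torsion. Let $X_i$ be the exterior of $\Si$ in $\bar X_i$, and let $P$ be a
sphere with $k$ discs removed. A {\em connected sum along $\Si$} is a
manifold
$$
 X=\bar X_1\#_\Si\cdots\#_\Si\bar X_k=(\Si\x P)\cup X_1\cup\cdots\cup X_k .
$$
Here $\bd X_i$ is identified with $Y=\Si\x\SS^1$ by means of any
parametrisation of the surface and any trivialisation of its normal bundle.
We write $\rim\subset H^2(X;\ZZ)$ for the subgroup generated by the duals of
the rim tori $\gamma\x\SS^1\subset\bd X_i$.
\end{defn}

For $k=2$ and summands of strong simple type, Mu\~noz and
Wang~\cite[theorem 1.2]{MW} proved that
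\begin{equation}
\label{eqn:MW}
 \sum_{h\in\rim}SW_{X,\frs+h}(z)=0
 \qquad\text{if } 0<|c_1(\frs)\cdot\Si|<2g-2 .
\end{equation}
They deduced that there are no basic classes in this range when the sum is
{\em admissible}. This means that $\rim$ is torsion free and has a
complement in $H^2(X;\ZZ)$ containing the Chern classes of all the basic
classes. It is thus an assumption on the very invariants that one wants to
compute. Jabuka and Mark~\cite{JM} later proved the analogue
of~\eqref{eqn:MW} for Ozsv\'ath-Szab\'o invariants, including the case
$c_1(\frs)\cdot\Si=0$, again with the summation over $\rim$.

Our main result says that, from three summands on, neither the summation nor
admissibility is needed. It is proved in section~\ref{sec:4}.

\begin{thm}
\label{thm:main1}
Let $X=\bar X_1\#_\Si\cdots\#_\Si\bar X_k$ with $k\geq 3$. Suppose that each
$\bar X_i$ either has $b_1=0$, or has $b^+>1$ and is of simple type or of
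$H_1$-simple type. Then $b^+(X)>1$, and every basic class $\frs$ of $X$
satisfies
$$
 |c_1(\frs)\cdot\Si|=2g-2 .
$$
\end{thm}

In other words, admissibility can be dropped as soon as one of two summands
is itself such a sum. The statement is about individual $\spinc$ structures.
It allows torsion in $\rim$, it covers $c_1(\frs)\cdot\Si=0$, and it asks
less of the summands than theorems 1.2 and 1.3 of~\cite{MW}. For simply
connected summands it is unconditional. We have not removed the simple type
assumptions when $b_1>0$ (on the simple type conjecture see the recent
preprint~\cite{ST}, which we do not use).

For two summands we find the optimal form of~\eqref{eqn:MW}. A function on
an abelian group is called {\em affine\/} if it is a constant plus a
homomorphism.

\begin{thm}
\label{thm:main2}
Let $g\geq 2$ and $|r|<g-1$.
\begin{enumerate}
\item[(a)] Let $X=\bar X_1\#_\Si\bar X_2$, with both summands of strong
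simple type, and let $c_1(\frs)\cdot\Si=2r$. Then for every $z\in\AA(X)$ and
every affine function $p:\rim\to\CC$,
$$
 \sum_{h\in\rim}p(h)\,SW_{X,\frs+h}(z)=0 .
$$
\item[(b)] Let $p:H_1(\Si;\ZZ)\to\CC$ be any function which is not affine.
Then there are $X$ and $\frs$ as in {\rm (a)}, with simply connected
summands and $\rim=H_1(\Si;\ZZ)$, such that
$\sum_h p(h)\,SW_{X,\frs+h}(1)\neq 0$.
\end{enumerate}
\end{thm}

So theorem~\ref{thm:main1} fails for $k=2$, in every genus and for every
intermediate value of $c_1\cdot\Si$. Since summing with $\Si\x\SS^2$ changes
nothing, this also shows that some hypothesis on the summands is needed in
theorem~\ref{thm:main1}.

The summands used for (b), in section~\ref{sec:5}, are ordinary connected
sums. One could still hope that admissibility is superfluous for symplectic
sums of manifolds with $b^+>1$. In section~\ref{sec:6} we show that it is
not.

\begin{thm}
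\label{thm:main3}
Let $g\geq 3$, $|r|<g-1$ and $r\equiv g-1\pmod 2$. There are a symplectic
form on $Q=K3\,\#\,(2g-2)\overline{\CC\mathbb{P}}{}^2$ and connected
symplectic surfaces $\Si_1,\Si_2\subset Q$, homologous, of genus $g$ and
square zero, with the following property. A symplectic sum of $(Q,\Si_1)$
and $(Q,\Si_2)$ is simply connected and has a basic class $\frs$ with
$c_1(\frs)\cdot\Si=2r$.
\end{thm}

The same two manifolds, summed in the standard way along the fibre of a
pencil of hyperplane sections, give a minimal surface of general type with
no intermediate basic class. So the existence of such classes is not decided
by the summands.

To prove the vanishing statements we twist the Floer homology of $Y$ by a
character of $\rim$, and filter it by the dimension of cycles in the
symmetric product $s^d\Si$, where $d=g-1-|r|$. Each summand then contributes
a cycle of at most half the dimension of $s^d\Si$, and three such cycles do
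not meet. For the trivial character we adapt the argument
of~\cite[section 3]{MW}. For the other characters we use that the homology
lies in the middle dimension. D.~Wang~\cite[section 21]{Wa} observed the
same concentration for certain non-exact perturbations.
Theorem~\ref{thm:main3} combines three known devices: braiding of symplectic
surfaces~\cite{FS2,ADK}, the skein argument of Fintushel and
Stern~\cite{FS1}, and the reversal of orientations in a symplectic sum used
by McMullen and Taubes~\cite{MT}.

\section{Review of Seiberg-Witten-Floer homology with local coefficients}
\label{sec:2}

This section collects the analytic results that we quote. By the adjunction
inequality, a basic class of a manifold with $b^+>1$ vanishes on every
embedded torus of square zero. So the only $\spinc$ structures on $Y$ which
matter are the $\frs_r$, with $c_1(\frs_r)=2r\,\text{P.D.}[\SS^1]$. After
reversing the orientation of $\Si$ if necessary, we assume until the end of
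section~\ref{sec:4} that
$$
 -(g-1)<r\leq 0,\qquad d=g-1+r\geq 1 .
$$

\subsection{The critical manifold}

Let $P$ be a sphere with some discs removed and cylindrical ends attached,
and give $\Si\x P$ a product K\"ahler metric. There is a unique $\spinc$
structure which restricts to $\frs_r$ on the ends. Its positive spinors are
pairs $(\alpha,\beta)$ of sections of $E$ and $\Lambda^{0,2}\otimes E$,
where $E$ is pulled back from a bundle of degree $d$ on $\Si$.

We perturb the equations on $Y$ and on $\Si\x P$ by a non-zero multiple
$\xi$ of the area form of $\Si$, with the sign which increases
$\int(|\alpha|^2-|\beta|^2)$. Then there are no reducible solutions on $Y$,
even for $r=0$. The solutions on $Y$ are the pull-backs of the vortices
$(\alpha,0)$ on $\Si$, and they form a Morse-Bott critical manifold
$\cC\cong s^d\Si$. See~\cite[section 5]{MST} and~\cite[proposition 3.1]{MW};
the form $\xi$ only adds a constant to the vortex equation.

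Consider a configuration on $\Si\x P$ with limits in $\cC$. If $q\in\Si$
lies on none of the limiting divisors, then $\alpha$ does not vanish at the
ends of $\{q\}\x P$. Put
$$
 \nu=\text{the algebraic number of zeros of $\alpha$ on }\{q\}\x P .
$$
This is independent of $q$, because the allowed points form a connected set.
It is homotopy invariant and additive under gluing, and it is zero for a
path inside $\cC$. By continuity it is also defined when the limits are only
close to $\cC$. The homotopy classes of configurations with given limits
form an affine space over $H_2(\Si\x P;\ZZ)$. Adding $[\Si]$ raises $\nu$ by
one, raises the topological energy by a positive constant, and changes the
index by $c_1\cdot\Si=2r$. Adding a rim torus changes none of the three.

Take a cylinder function~\cite[section 11]{KM1} whose restriction $f$ to
$\cC$ is Morse-Smale. We add a small multiple of it to the
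Chern-Simons-Dirac functional, and then a much smaller generic term. We use
the standard description of a perturbed Morse-Bott critical manifold
(see~\cite{AB,Fu} and the proof of~\cite[theorem 3.2]{MW}).

\begin{prop}
\label{prop:MB}
For small perturbations the following hold.
\begin{enumerate}
\item[(a)] The critical points $\fra$ correspond to those of $f$. The
relative index along a path near $\cC$ is the difference of the Morse
indices $\ind\fra\in[0,2d]$.
\item[(b)] The trajectories of index one with $\nu=0$, which are those of
small energy, correspond to the gradient lines of $f$ of index one, in the
same homotopy classes. Their signs are those of the Morse complex of $f$
twisted by an orientation character $w:\pi_1(\cC)\to\{\pm1\}$.
\hfill$\Box$
\end{enumerate}
\end{prop}

We shall see in proposition~\ref{prop:twisted} that $w$ is trivial.

\subsection{Relative invariants and gluing formula}

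Let $\Bbbk$ be one of the rings $\CC$, $\CC[[\e]]$, $\CC((\e))$, and let
$\chi:H_1(\Si;\ZZ)\to\Bbbk^*$ be a character. The fundamental group of the
space of irreducible configurations on $Y$ modulo gauge is
$$
 H^1(Y;\ZZ)\cong H_2(Y;\ZZ)=\ZZ[\Si]\oplus
 \big(H_1(\Si;\ZZ)\otimes[\SS^1]\big),
$$
and $H_1(\cC;\ZZ)=H_1(\Si;\ZZ)$ maps isomorphically to the second summand.
Consider the local system with fibre $\Bbbk((t))$ and monodromy
$t^n\chi(\gamma)$ along $n[\Si]+\gamma\otimes[\SS^1]$. It is complete with
respect to the energy, so it defines a Floer
complex~\cite[sections 29 and 30]{KM1}. This complex is free over
$\Bbbk((t))$ on the critical points, and a trajectory is counted with weight
$t^\nu$ times a unit of $\Bbbk$. We denote its homology by $V(\chi)$. By
$V(1)$ we mean the case $\Bbbk=\CC$, $\chi=1$.

Let $X$ be as in definition~\ref{def:sum}. The meridian of $\Si$ is
rationally null-homologous in each $X_i$, so $\xi$ extends to a closed form
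on $X$. This form vanishes on the rim tori and not on $\Si$. Hence
$\ZZ[\Si]+\rim$ is a direct sum.

Fix $\frs$ on $X$ restricting to $\frs_r$ on every $\bd X_i$, and a
character $\chi:\rim\to\Bbbk^*$. Let $\chi_i$ be the character of
$H_1(\Si;\ZZ)$ given by the rim tori in $\bd X_i$. On each of the $k+1$
pieces of $X$, two homotopy classes of configurations for $\frs$ with the
same limits differ by a class coming from the boundary. This class has an
image $n[\Si]+h$ in $\ZZ[\Si]\oplus\rim$. Counting solutions with the
weights $t^n\chi(h)$, relative to a fixed configuration on $X$, gives
relative invariants $\phi_{X_i}(z_i)\in V(\chi_i)$, for $z_i\in\AA(X_i)$,
and a multilinear form
$$
 \mu_k:V(\chi_1)\x\cdots\x V(\chi_k)\to\Bbbk((t))
$$
associated to $\Si\x P$. These commute with changes of the ring $\Bbbk$.

\begin{thm}
\label{thm:gluing}
With the notation above,
$$
 \sum_{n\in\ZZ}\sum_{h\in\rim}
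 t^n\chi(h)\,SW_{X,\frs+n[\Si]+h}(z_1\cdots z_k)
 =\pm\,\mu_k\big(\phi_{X_1}(z_1),\ldots,\phi_{X_k}(z_k)\big).
$$
If $b^+(X)=1$, the invariants are taken in the chamber given by $\xi$ and a
metric with long necks. \hfill$\Box$
\end{thm}

This is the gluing theorem in the absence of reducibles.
See~\cite[chapters VII and VIII]{KM1}, and~\cite[section 2.5]{KM2} for
pieces with several ends. For $r\neq 0$ see also~\cite{CW}, quoted
as~\cite[theorem 2.2]{MW}.

\section{A filtration on the Floer homology of $\Si\x\SS^1$}
\label{sec:3}

We start with a bound for the dimension of the moduli spaces on $\Si\x P$.
Each end of $P$ is labelled as incoming or outgoing.

\begin{lem}
\label{lem:dim}
The moduli space on $\Si\x P$ with limits $\fra_1,\ldots,\fra_k$, in a given
homotopy class, has dimension
\begin{equation}
\label{eqn:dim}
 2d+2r\nu-\sum_{\text{\rm incoming}}(2d-\ind\fra_i)
 -\sum_{\text{\rm outgoing}}\ind\fra_i .
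\end{equation}
For small perturbations, it is empty whenever $\nu<0$.
\end{lem}

\noindent {\em Proof.}
By proposition~\ref{prop:MB}(a) and the effect of $H_2(\Si\x P;\ZZ)$ on the
index, formula~\eqref{eqn:dim} holds with some constant $c$ in place of the
first term $2d$. This constant is the Morse-Bott index of the pull-back of a
vortex. Glue two such pull-backs along all $k$ ends. We get the closed
manifold $\Si\x DP$, where $DP$ is the double of $P$, with $E$ pulled back
from $\Si$. Its index is $E^2-K\cdot E=d(4-2k)$, where $K$ is the canonical
class. So $2c-2dk=d(4-2k)$, that is, $c=2d$.

Consider now a finite energy solution of the equations perturbed by $\xi$
alone. On each end it converges exponentially to a point of $\cC$, so
$\beta\to 0$. As $\xi$ has type $(1,1)$, the equations include
$$
 \bar\bd\alpha+\bar\bd^*\beta=0,\qquad F_E^{0,2}=\kappa\,\bar\alpha\beta ,
$$
with a constant $\kappa>0$. Apply $\bar\bd$ to the first one, pair with
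$\beta$ and integrate by parts. This gives
$\kappa\|\bar\alpha\beta\|^2+\|\bar\bd^*\beta\|^2=0$. Hence
$\bar\bd\alpha=0$, so the zeros of $\alpha$ on $\{q\}\x P$ count positively
and $\nu\geq 0$. This applies in particular when $P$ is a cylinder.

Finally, suppose that there are solutions with $\nu<0$ for a sequence of
perturbations tending to zero. Their energies are bounded above. A
subsequence therefore converges to a solution on $\Si\x P$ together with
finitely many solutions on cylinders, all of the kind just considered,
joined by paths which stay near $\cC$. By additivity $\nu\geq0$ far along
the subsequence, which is a contradiction.
\hfill$\Box$\medskip

We fix perturbations small enough for the disc, the cylinder and the surface
$P$ of the sum under study. By lemma~\ref{lem:dim} for the cylinder, the
Floer differential has the form
\begin{equation}
\label{eqn:diff}
 \bd=\sum_{\nu\geq 0}t^\nu\bd_\nu,\qquad
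 \text{where $\bd_\nu$ lowers the Morse index by } 1+2|r|\nu .
\end{equation}
So the generators of index at most $j$ span a subcomplex. Let
$\cF_j\subset V(\chi)$ be the image of its homology.

Let $A=\Si\x D^2$. It is the exterior of a fibre in $\Si\x\SS^2$, and has
relative invariants $\phi_A(z)\in V(1)$ for $z\in\AA(\Si)$.

\begin{cor}
\label{cor:filt}
The form $\mu_k$ vanishes on $\cF_{j_1}\x\cdots\x\cF_{j_k}$ if
$\sum_i(2d-j_i)>2d$. Also $\phi_A(z)\in\cF_{2d-\deg z}$ for homogeneous $z$.
\end{cor}

\noindent {\em Proof.}
For a non-empty moduli space we have $2r\nu\leq 0$ in~\eqref{eqn:dim}. The
form $\mu_k$ counts points in moduli spaces of dimension zero with $k$
incoming ends. The class $\phi_A(z)$ is defined by moduli spaces of
dimension $\deg z$ with one outgoing end.
\hfill$\Box$\medskip

Recall that there is a graded epimorphism $\AA(\Si)\to H^*(s^d\Si;\QQ)$. The
next lemma is part of~\cite[lemma 3.3]{MW} when $r\neq 0$.

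\begin{lem}
\label{lem:S}
Let $z,z'\in\AA(\Si)$ be homogeneous. Then, with the weights normalised by
$\nu$,
$$
 \mu_2(\phi_A(z),\phi_A(z'))=\pm\langle zz',[s^d\Si]\rangle+O(t).
$$
The left hand side is zero if $\deg z+\deg z'>2d$.
\end{lem}

\noindent {\em Proof.}
By theorem~\ref{thm:gluing}, the coefficient of $t^\nu$ is the invariant of
$\Si\x\SS^2$ for $E=d[\SS^2]+\nu[\Si]$. It is taken in the chamber where the
solutions are the effective divisors in the class $E$. There are none for
$\nu<0$. For $\nu=0$ they are the divisors $D\x\SS^2$, with $D\in s^d\Si$.
These are unobstructed, because $H^1(\SS^2,\mathcal{O})=0$, and this gives
the constant term. The last assertion follows from
corollary~\ref{cor:filt}.
\hfill$\Box$\medskip

\begin{prop}
\label{prop:twisted}
The character $w$ is trivial. If $\Bbbk$ is a field and $\chi\neq 1$, then
$\cF_d=V(\chi)$ and $\cF_{d-1}=0$.
\end{prop}

\noindent {\em Proof.}
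Suppose that $\Bbbk$ is a field and that $\chi'=\chi w$ is not trivial. Then
$H_0(\Si;\chi')=H_2(\Si;\chi')=0$. Since $\Bbbk$ has characteristic zero,
$H_*(s^d\Si;\chi')$ is the part of $H_*(\Si;\chi')^{\otimes d}$ invariant
under the symmetric group. So it is concentrated in degree $d$. By
proposition~\ref{prop:MB}(b), the same holds for the homology of $\bd_0$.

If $r<0$, then by~\eqref{eqn:diff} the homology of $\bd_0$ is the $E^2$ term
of the spectral sequence of our finite filtration. If $r=0$, then $\bd$ is
homogeneous of degree $-1$, and in each degree its rank is at least that of
its reduction $\bd_0$ modulo $t$. So its homology vanishes outside degree
$d$. In both cases $\cF_d=V(\chi)$ and $\cF_{d-1}=0$.

If $w$ were not trivial, this would apply to $\chi=1$ and give $\cF_0=0$ in
$V(1)$. But $\phi_A(x^d)$ lies in $\cF_0$. It is non-zero by
lemma~\ref{lem:S}, since $\langle x^d,[s^d\Si]\rangle=1$.
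\hfill$\Box$\medskip

For the trivial character, the position of a class in the filtration can be
bounded using its pairings with the classes $\phi_A(z)$.

\begin{prop}
\label{prop:untwisted}
Let $I\subset\AA(\Si)$ be a homogeneous ideal whose image in $H^*(s^d\Si)$
contains all classes of degree greater than $j$. If $\phi\in V(1)$ satisfies
$\mu_2(\phi,\phi_A(z))=0$ for all $z\in I$, then $\phi\in\cF_j$.
\end{prop}

\noindent {\em Proof.}
Choose homogeneous $z_i\in\AA(\Si)$ mapping to a basis of $H^*(s^d\Si)$,
with $z_i\in I$ whenever $\deg z_i>j$. Put $e_i=\phi_A(z_i)$. By
lemma~\ref{lem:S} and Poincar\'e duality, the matrix $\mu_2(e_i,e_l)$ is
invertible over $\CC((t))$. On the other hand
$\dim V(1)\leq\dim H^*(s^d\Si)$, because the rank of $\bd$ is at least that
of $\bd_0$. Therefore, as in~\cite[proposition 3.4]{MW}, the $e_i$ form a
basis and $\mu_2$ is non-degenerate.

The class $\phi$ lies in the annihilator of the $e_i$ with $\deg z_i>j$.
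This space has dimension
$\dim H^{\leq j}(s^d\Si)=\dim H^{\geq 2d-j}(s^d\Si)$. By lemma~\ref{lem:S}
it contains the $e_l$ with $\deg z_l\geq 2d-j$, so it is spanned by them.
They lie in $\cF_j$ by corollary~\ref{cor:filt}.
\hfill$\Box$

\section{Seiberg-Witten invariants of connected sums along surfaces}
\label{sec:4}

We now locate the relative invariants of the summands in the filtration.

\begin{lem}
\label{lem:half}
Let $\Bbbk=\CC$ and $z_i\in\AA(X_i)$.
\begin{enumerate}
\item[(a)] If $\bar X_i$ is as in theorem~\ref{thm:main1}, then
$\phi_{X_i}(z_i)\in\cF_d$ for every $\chi$.
\item[(b)] If $\bar X_i$ has strong simple type and $\chi_i=1$, then
$\phi_{X_i}(z_i)\in\cF_0$.
\end{enumerate}
\end{lem}

\noindent {\em Proof.}
For $\chi_i\neq1$, part (a) is proposition~\ref{prop:twisted}. Let
$\chi_i=1$. We apply theorem~\ref{thm:gluing} to
$\bar X_i=\bar X_i\#_\Si(\Si\x\SS^2)$. It shows that, up to a unit,
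$\mu_2(\phi_{X_i}(z_i),\phi_A(z))$ is a series whose coefficients are
invariants of $\bar X_i$ evaluated on $z_iz$. So it vanishes for $z$ in an
ideal $I$, which is
\begin{itemize}
\item $(x)$, if $\bar X_i$ has simple type;
\item $(H_1(\Si))$, if $\bar X_i$ has $H_1$-simple type or $b_1=0$;
\item $(x,H_1(\Si))$, if $\bar X_i$ has strong simple type.
\end{itemize}
In the third case proposition~\ref{prop:untwisted} applies with $j=0$, which
proves (b). It remains to see that it applies with $j=d$ in the first two.

Let $\gamma_1,\ldots,\gamma_{2g}$ be a symplectic basis of $H_1(\Si)$. By
Macdonald~\cite{Mac}, the element
$$
 \prod_{l\in J}(x-\gamma_l\gamma_{g+l})\prod_{l\in J'}\gamma_l
 \prod_{l\in J''}\gamma_{g+l}
$$
is zero in $H^*(s^d\Si)$ whenever $J,J',J''\subset\{1,\ldots,g\}$ are
disjoint and $2|J|+|J'|+|J''|>d$. Reducing modulo $x$, we see that every
monomial in the $\gamma_l$ of degree greater than $d$ lies in the image of
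$(x)$. Now take $|J|=[d/2]+1\leq g$ and $J'=J''=\emptyset$. This shows that
every power of $x$ of degree greater than $d$ lies in the image of
$(H_1(\Si))$.
\hfill$\Box$\medskip

\noindent {\em Proof of theorem~\ref{thm:main1}.}
If some $\bar X_i$ has $b^+>1$, then $X$ has a class of positive square
orthogonal to the non-zero isotropic class $[\Si]$. Otherwise all the
summands have $b_1=0$, and $\Si$ and a rim torus span an isotropic plane in
$H_2(X;\RR)$. In either case $b^+(X)>1$.

By the adjunction inequality we only need to consider $\frs$ as in
section~\ref{sec:2}. Since $P$ is planar, $\AA(X)$ is spanned by the
products $z=z_1\cdots z_k$ with $z_i\in\AA(X_i)$. Let $\chi:\rim\to\CC^*$ be
any character. By lemma~\ref{lem:half}(a), all the $\phi_{X_i}(z_i)$ lie in
$\cF_d$. As $k\geq3$ and $d\geq 1$, we have $kd>2d$. So
corollary~\ref{cor:filt} and theorem~\ref{thm:gluing} give
$$
 \sum_{h\in\rim}\chi(h)\,SW_{X,\frs+h}(z)=0 .
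$$
The function $h\mapsto SW_{X,\frs+h}(z)$ has finite support, and the complex
characters of a finitely generated abelian group separate the elements of
its complex group ring. Hence $SW_{X,\frs}(z)=0$.
\hfill$\Box$\medskip

\noindent {\em Proof of theorem~\ref{thm:main2}(a).}
Again we may take $\frs$ as in section~\ref{sec:2} and $z=z_1z_2$. For
constant $p$ we use $\chi=1$. Both relative invariants lie in $\cF_0$ by
lemma~\ref{lem:half}(b), so their pairing vanishes by
corollary~\ref{cor:filt}.

Let $p$ be a non-zero homomorphism. Take $\Bbbk=\CC[[\e]]$ and
$\chi=\exp(\e p)$, so that $\chi_1$ and $\chi_2$ are both non-trivial. Put
$\phi_i=\phi_{X_i}(z_i)\in V(\chi_i)$. Reduction modulo $\e$ gives an exact
sequence
$$
 V(\chi_i)\stackrel{\e}{\longrightarrow}V(\chi_i)\longrightarrow V(1).
$$
The image of $\phi_i$ in $V(1)$ lies in $\cF_0$, by
lemma~\ref{lem:half}(b). By~\eqref{eqn:diff} the generators of index zero
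are cycles for all coefficients, so this image lifts to some
$u_i\in\cF_0\subset V(\chi_i)$. Thus $\phi_i=u_i+\e\phi_i'$ for some
$\phi_i'\in V(\chi_i)$.

By proposition~\ref{prop:twisted}, $u_i$ becomes zero when $\Bbbk$ is
enlarged to $\CC((\e))$. This enlargement is injective on the values of
$\mu_2$, so $u_i$ pairs to zero with every class. Therefore
$$
 \mu_2(\phi_1,\phi_2)=\e^2\mu_2(\phi_1',\phi_2').
$$
By theorem~\ref{thm:gluing}, the series
$\sum_h\exp(\e p(h))\,SW_{X,\frs+h}(z)$ is divisible by $\e^2$. Its linear
coefficient is the sum in the statement.
\hfill$\Box$

\section{Intermediate basic classes for two summands}
\label{sec:5}

Let $\Si\subset M$ be a surface with trivialised normal bundle, where $\Si$
and $M$ may now be disconnected. The {\em double\/} of $(M,\Si)$ is the sum
of two copies of it, glued by the identity of $\Si$ and conjugation of the
normal circle.

Two disjoint curves $\gamma',\gamma''\subset\Si$ have neighbourhoods
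$\SS^1\x D^3$ in $M$, which meet $\Si$ in $\SS^1$ times a diameter. Remove
their interiors. Glue the two boundaries by the identity of $\SS^1$ and the
reflection of $\SS^2$ which exchanges the ends of the diameter. We call the
resulting pair the {\em circle sum\/} along $\gamma'$ and $\gamma''$.

\begin{lem}
\label{lem:circle}
The double of the circle sum is obtained from the double of $(M,\Si)$ by
summing along the rim tori $\gamma'\x\SS^1$ and $\gamma''\x\SS^1$.
\end{lem}

\noindent {\em Proof.}
The exterior of a diameter in $D^3$ is a meridian circle times a half disc.
So, on the exterior of $\Si$, the circle sum removes two copies of
$T^2\x(\text{half disc})$ and identifies the two exposed copies of
$T^2\x(\text{half circle})$. In the double, the half discs pair up to form
normal discs of the two rim tori.
\hfill$\Box$\medskip

Write $\cSW_M=\sum_\frs SW_{M,\frs}(1)\,e^{c_1(\frs)}$ and
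$\sh(T)=e^T-e^{-T}$. We shall use the following facts.
\begin{enumerate}
\item[(i)] The elliptic surface $E(n)$, $n\geq2$, with fibre $F$ has
$\cSW=\sh(F)^{n-2}$. The exterior $E(1)^\circ$ of a fibre in $E(1)$ is
simply connected, and every orientation preserving diffeomorphism of its
boundary extends over it~\cite[theorem 8.3.11]{GS}.
\item[(ii)] Call a torus {\em c-embedded\/} if it is a regular fibre in a
cusp neighbourhood and is not torsion in homology. For sums along such tori,
with $b^+(M),b^+(M')>1$, one has~\cite{MMS},~\cite[section 2]{FS1}
\begin{align*}
 \cSW_{M\#_TM'}&=\pm\sh(T)^2\,\cSW_M\,\cSW_{M'},\\
 \cSW_{M\#_TE(1)}&=\pm\sh(T)\,\cSW_M .
\end{align*}
\item[(iii)] Let $Z_n$ be the blow-up of $\SS^2\x\SS^2$ at the base points
of a generic pencil of bidegree $(2,n+1)$. It is the standard hyperelliptic
Lefschetz fibration with fibre $C_n$ of genus $n$, and $Z_1=E(1)$. The
double of $(Z_n,C_n)$ is $E(n+1)$, with $F\cdot C_n=2$ (see~\cite{FS3}).
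\end{enumerate}
Let $a\subset C_n$ be a curve in the standard chain of vanishing cycles. The
rim torus $R_a=a\x\SS^1\subset E(n+1)$ is c-embedded, since $a$ bounds a
thimble and $\SS^1$ bounds a disc in an exceptional section. Its complement
is simply connected, since the thimbles of an adjacent vanishing cycle form
a sphere meeting $R_a$ once.

\begin{prop}
\label{prop:examples}
Let $|r|<g-1$. There are a sum $X$ of two simply connected manifolds of
strong simple type, with $\rim=H_1(\Si;\ZZ)$, and a $\spinc$ structure
$\frs$ with $c_1(\frs)\cdot\Si=2r$, such that in the group ring of $\rim$
$$
 \sum_{h\in\rim}SW_{X,\frs+h}(1)\,[h]=c\,([a]-1)([b]-1),\qquad c\neq0 .
$$
Here $a$ is primitive, and either $b=a$ or $a,b$ is a basis of a primitive
isotropic sublattice.
\end{prop}

\noindent {\em Proof.}
In both constructions the summands will be ordinary connected sums of simply
connected manifolds with $b^+>0$. Their invariants vanish, so they have
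strong simple type. Each will contain an exceptional sphere meeting $\Si$
once. So the exteriors are simply connected, and $\rim=H_1(\Si;\ZZ)$ by
Mayer-Vietoris.

Suppose that $r\equiv g-1\pmod2$. Take for both summands the circle sum of
$(Z_g,C_g)$ and $(Z_1,C_1)$ along $a$ and a vanishing cycle. The surface has
genus $g$. The two circles are null-homotopic in the $4$-manifolds, so the
summand is the connected sum of $Z_g$, $Z_1$ and an $\SS^2$-bundle over
$\SS^2$. By lemma~\ref{lem:circle}, the double $X$ is the sum of $E(g+1)$
and $E(2)$ along rim tori. Hence
$$
 \cSW_X=\pm\sh(F)^{g-1}\sh(R_a)^2 .
$$

Suppose that $r\equiv g\pmod 2$. The double $E(g)$ of $(Z_{g-1},C_{g-1})$
contains a neck $C_{g-1}\x[-1,1]\x\SS^1$. In $C_{g-1}\x[-1,1]$ let
$L_1=a\x\{1/2\}$, and let $L_2$ be a meridian of $L_1$. Let $X$ be the sum
of $E(g)$ with two copies of $E(1)$ along $L_1\x\SS^1$ and $L_2\x\SS^1$.
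After the first sum, $L_2\x\SS^1$ is parallel to a linear torus in
$\bd E(1)^\circ$. It lies in a cusp neighbourhood by (i). It is not torsion,
because both sides of $\bd E(1)^\circ$ are simply connected. So (ii) can be
applied twice, and
$$
 \cSW_X=\pm\sh(F)^{g-2}\sh(L_1\x\SS^1)\,\sh(L_2\x\SS^1).
$$

Let $N_1$ be a tubular neighbourhood of $L_1$ disjoint from $L_2$. Let $\Si$
be the surface of genus $g$ obtained by tubing $C_{g-1}\x\{0\}$ to $\bd N_1$
along a vertical arc. The region below $\Si$ is the boundary sum of
$C_{g-1}\x I$ and a solid torus with core $L_1$. The vertical annulus under
$L_1$, cut by the tube, is a compressing disc for the region above $\Si$.
Cutting along it leaves a product, in which $L_2$ becomes a trivial arc. So
this region is the boundary sum of $C_{g-1}\x I$ and a solid torus with core
$L_2$. By (i), the way in which $E(1)^\circ$ is attached is irrelevant. It
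follows that each side of $\Si\x\SS^1\subset X$ is the exterior of
$C_{g-1}\#C_1$ in $Z_{g-1}\#Z_1$. The tori $L_1\x\SS^1$ and $L_2\x\SS^1$ are
parallel to the rim tori of $a$ and of the meridian $b\subset\bd N_1$. These
are non-separating curves on opposite sides of the tube.

In both cases the coefficient of $e^{rF}$ in the power of $\sh(F)$ is
non-zero. The corresponding basic classes evaluate to $2r$ on $\Si$, because
$\Si$ differs in homology from the fibre $C_g$ or $C_{g-1}$ by tori of
square zero. The statement follows, since $c_1(\frs+h)=c_1(\frs)+2h$.
\hfill$\Box$\medskip

\noindent {\em Proof of theorem~\ref{thm:main2}(b).}
Put $H=H_1(\Si;\ZZ)$, extend $p$ linearly to $\CC[H]$, and suppose that all
the sums in question vanish. In proposition~\ref{prop:examples} we may
translate $\frs$ by any element of $H$. We may also reparametrise $\Si$ in
both summands at once. So $p$ vanishes on the ideal $J$ generated by the
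orbit of $([a]-1)([b]-1)$ under $\text{Sp}(2g,\ZZ)$.

Let $\mathfrak{m}$ be the augmentation ideal. We claim that
$J=\mathfrak{m}^2$. Given a character $\chi\neq1$, there is a pair $(a,b)$
in the orbit with $\chi(a)\neq1$. If $\chi(b)=1$, then $b\neq a$, and we may
replace $b$ by $a+b$ without leaving the orbit. So $\chi$ does not kill $J$.
By the Nullstellensatz, $J$ contains a power of $\mathfrak{m}$. Moreover $J$
maps onto $\mathfrak{m}^2/\mathfrak{m}^3=\text{Sym}^2(H\otimes\CC)$, because
this representation is irreducible. The claim follows by Nakayama's lemma.
Thus $p(h+h')-p(h)-p(h')+p(0)=0$ for all $h,h'$, and $p$ is affine.
\hfill$\Box$

\section{Intermediate basic classes of symplectic sums}
\label{sec:6}

Let $g$ and $r$ be as in theorem~\ref{thm:main3}. The numbers
$g'=(g+1+r)/2$ and $g''=(g+1-r)/2$ are integers, both at least $2$, with
$$
 g'+g''-1=g,\qquad g'-g''=r .
$$

\subsection{Two disjoint surfaces}

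On $T^4=(\RR/\ZZ)^4$ consider the symplectic forms
$$
 \omega_\pm=dx_1\wedge dx_2+dx_3\wedge dx_4
 \pm(dx_1\wedge dx_3+dx_4\wedge dx_2),
$$
which induce the same orientation. Consider also the tori
$$
\begin{array}{ll}
 S'=\{x_1=0,\ x_2=0\}, & F'_v=\{x_3=\frac14,\ x_4=v\},\\[2pt]
 S''=\{x_1=\frac12,\ x_3=0\},\qquad & F''_v=\{x_2=\frac14,\ x_4=v\},
\end{array}
$$
oriented by $\omega_+$, and the torus $N=\{x_1=x_4=\frac14\}$. The form
$\omega_-$ is positive on $S'$ and $F'_v$, and negative on $S''$ and
$F''_v$.

Resolve $T^4/\{\pm1\}$ symplectically to get the $K3$ surface. At most one
of $S'$, $S''$ passes through each singular point, and there we use a
compatible linear complex structure which makes it complex. Then $S'$ and
$S''$ become disjoint symplectic spheres of square $-2$. Linear complex
structures which preserve a given plane and induce a given orientation are
unique up to deformation and conjugation. So $\omega_+$ and $\omega_-$ lead
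to the same smooth manifold and the same spheres.

Take $S'$ and $g'$ tori $F'_v$ with $0<v\leq\frac18$, including
$v=\frac18$. Smoothing the double points gives a surface of genus $g'$ and
square $2g'-2$. Take $S''$ and $g''$ tori $F''_v$ with
$\frac38\leq v<\frac12$, including $v=\frac38$. These give in the same way a
surface of genus $g''$ and square $2g''-2$. The two surfaces are disjoint
from each other and from $N$. Blow up $2g'-2$ points on the first and
$2g''-2$ points on the second. We obtain the manifold $Q$, with disjoint
surfaces $\Si'$ and $\Si''$ of square zero. The smoothings and blow-ups can
be made symplectically for either form. So $Q$ has symplectic forms
$\omega_\pm$ such that
\begin{equation}
\label{eqn:signs}
 \omega_\pm>0 \text{ on }\Si',\qquad
 \omega_+>0 \text{ and } \omega_-<0 \text{ on }\Si'' .
\end{equation}
The exceptional spheres show that $Q-(\Si'\cup\Si'')$ is simply connected.

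\subsection{Braiding}

In the space of $(x_2,x_3,x_4)$, the arc
$\{x_2=x_3=\frac14,\ \frac18\leq x_4\leq\frac38\}$ lies in a level set of
$x_2+x_3$. Let $B\cong D^2\x I$ be a thin neighbourhood of it, with height
function $x_2+x_3$. Using the circle of $x_1$ we get $\SS^1\x B\subset Q$,
which we may suppose disjoint from the smoothings and blow-ups.

The surface $\Si'\cup\Si''$ meets $\SS^1\x B$ in $\SS^1$ times a trivial
braid with two strands. Replace this braid by a positive or a negative half
twist, and call the result $\Si_\pm$. The contraction of $\omega_+$ with
$\bd/\bd x_1$ is $d(x_2+x_3)$, so $\Si_\pm$ is symplectic for $\omega_+$.
The circles $\gamma'\subset\Si'$ and $\gamma''\subset\Si''$ over the ends of
the arc are non-separating. So $\Si_\pm$ is connected, of genus $g$, and it
is homologous to $\Si'+\Si''$. Its complement is simply connected, again
because of the exceptional spheres.

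Let $U\subset B$ be a crossing circle for the negative half twist. It bounds
a disc which meets the two strands with opposite signs. We consider three
surgeries on the torus $\SS^1\x U\subset Q-\Si_-$, each of them $\SS^1$
times a Dehn surgery on $U$.
\begin{itemize}
\item The trivial surgery gives the pair $Q_-=(Q,\Si_-)$.
\item One of the surgeries of slope $\pm1$ changes the crossing, and gives
$Q_+=(Q,\Si_+)$.
\item The surgery of slope $0$ gives the circle sum $Q_0$ of
$(Q,\Si'\cup\Si'')$ along $\gamma'$ and $\gamma''$.
\end{itemize}
To see the last claim, complete the disc bounded by $U$ to a sphere in the
surgered ball. Cut along this sphere and fill in two balls, each with a
diameter. The result is $B$ with the oriented resolution of the crossing,
which is the trivial braid.

The core $T\subset Q_0$ of the last surgery is $\SS^1$ times a loop which
crosses that sphere once. After the cut, this loop is an arc in $B$ joining
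the two small balls. The disc $B\cap\{x_4=\frac14\}$ separates these balls.
So the torus $N$, which has square zero and lies in the exterior of the
surface in $Q_0$, satisfies
\begin{equation}
\label{eqn:dual}
 N\cdot T=\pm1 .
\end{equation}

The surgeries do not touch a neighbourhood of the surface, which we now call
$\Si$. So we may use one gluing map, that of the double of $Q_0$, to define
the sums $X_{ij}=Q_i\#_\Si Q_j$ for $i,j\in\{+,-,0\}$. They all have
$b^+>1$.

\begin{lem}
\label{lem:X00}
The manifold $X_{00}$ has a $\spinc$ structure $\frs$ with
$SW_{X_{00},\frs}(1)=\pm1$ and $c_1(\frs)\cdot\Si=2r$.
\end{lem}

\noindent {\em Proof.}
Let $W$ be the double of $(Q,\Si'\cup\Si'')$. We give it a symplectic form
by Gompf's sum~\cite[theorem 1.4]{Go}, using $\omega_-$ on both copies of
$Q$. The rim tori $\gamma'\x\SS^1$ and $\gamma''\x\SS^1$ are Lagrangian.
They are linearly independent in $H_2(W;\RR)$, because curves dual to
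$\gamma'$ and $\gamma''$ bound on both sides. By~\cite[lemma 1.6]{Go}, a
small perturbation of the form makes these tori symplectic, with prescribed
orientations and equal areas. Summing along them, we get from
lemma~\ref{lem:circle} a symplectic form on $X_{00}$.

By Taubes~\cite{Ta}, its canonical class $K$ has invariant $\pm1$. Parallel
copies of $\Si'$ and $\Si''$ survive as symplectic surfaces of square zero,
the second with reversed orientation by~\eqref{eqn:signs}. So
$K\cdot\Si'=2g'-2$ and $K\cdot\Si''=-(2g''-2)$. The difference
$\Si-\Si'-\Si''$ is homologous to $\SS^1$ times a $1$-cycle in the surgered
ball. This is a sum of tori of square zero, on which $K$ vanishes. Hence
$K\cdot\Si=2(g'-g'')=2r$.
\hfill$\Box$\medskip

We shall use the following consequence of the formula of Morgan, Mrowka and
Szab\'o~\cite[theorem 1.1]{MMS}. Let $M$ be a $4$-manifold with boundary
$T^3$ and $b^+\geq1$, with a $\spinc$ structure which is trivial on the
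boundary. For a primitive $v\in H_1(T^3;\ZZ)$, fill $M$ with $T^2\x D^2$ so
that $v$ bounds. Let $\sigma(v)$ be the sum of the invariants $SW(1)$ of all
the extensions of the $\spinc$ structure. If $v_0=\pm v_+\pm v_-$ and the
three fillings have $b^+>1$, then
\begin{equation}
\label{eqn:MMS}
 \sigma(v_0)=\pm\sigma(v_+)\pm\sigma(v_-).
\end{equation}

\medskip
\noindent {\em Proof of theorem~\ref{thm:main3}.}
Let $M\subset X_{00}$ be the exterior of the torus $T$ of the first summand,
with the restriction of the class $\frs$ of lemma~\ref{lem:X00}. Its
extensions to $X_{00}$ are the $\frs+n[T]$. Basic classes vanish on $N$, so
by~\eqref{eqn:dual} only $n=0$ contributes, and $\sigma(v_0)\neq0$. The
slopes of our three surgeries are related as in~\eqref{eqn:MMS}. So for some
sign $i$ there is a class $\frs'$ on $X_{i0}$ with
$SW_{X_{i0},\frs'}(1)\neq0$ which agrees with $\frs$ on $M$. Since
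$\Si\subset M$, we have $c_1(\frs')\cdot\Si=2r$.

Repeat this argument for $(X_{i0},\frs')$, with the tori $T$ and $N$ of the
second summand. It gives a sign $j$ and a basic class of $X_{ij}$ with
$c_1\cdot\Si=2r$. The surfaces $\Si_i$ and $\Si_j$ are symplectic for
$\omega_+$ and have the same area, so $X_{ij}$ is a symplectic
sum~\cite{Go}. It is simply connected because both exteriors are.
\hfill$\Box$

\end{document}
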